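\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{The Texas Shoot-Out via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bauch and Riedel determined the price that an ambiguity averse partner names in a Texas Shoot-Out when her priors form a distribution band. Between the extreme medians of the band she names half her valuation. Elsewhere she names the Bayesian price for one of the band's two bounds. We give a short proof of this theorem, which compares each price with the riskless one by Jensen's inequality and takes no derivative. All differentiability hypotheses can be dropped, and continuity and strict quasiconcavity serve only to provide a unique optimum. We also show that the chooser's advantage over the divider holds ex post, which extends their comparison of the two roles to risk averse partners.
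\end{abstract}

\noindent
{\footnotesize{\it Key words and phrases:} Texas Shoot-Out, Knightian Uncertainty, Jensen's Inequality\\
{\it JEL subject classification: C72, D81, D82}}

\section{Introduction}

Two partners who can no longer work together have to settle who keeps their firm and what the other is paid. The \emph{Texas Shoot-Out} settles both questions with one number. One partner, the divider, names a price for half of the firm. The other, the chooser, decides whether to buy or to sell at that price.

\citet{BR22,BR24} study a divider who knows only that the distribution function of the chooser's valuation lies between two bounds, and who judges each price by its worst expected utility. Their main theorem splits her valuations into three intervals. In the middle one, which runs from the smallest to the largest median she deems possible, she names half her valuation. In each outer one she acts like a Bayesian whose prior is one of the bounds.

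The purpose of this note is to prove that theorem from one elementary observation. Naming half of one's valuation is riskless. Naming any other price adds an even-money bet on the chooser's decision, and an agent with concave utility cannot gain from such a bet unless she is more likely to win than to lose. For an intermediate valuation, this rules out a gain in either direction. For a low or high valuation it rules out one direction, and in the other direction the worst-case payoff is already a Bayesian payoff.

The proof in \citet{BR22} is local.\footnote{Statement numbers and comparisons refer to this preprint of November 2022, whose proof is the only one we know. We have not been able to consult the proofs in later revisions, including the journal version.} It develops the monotonicity structure of quasiconcave functions and locates the peak of a minimum of two of them (Lemma A1 and Proposition A1). It then locates the two Bayesian peaks through one-sided first and second derivatives of the payoffs (Lemmata B1 and B2). Our argument needs none of these steps. Its only tool is the two-point Jensen inequality, that is, the definition of concavity.

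The ingredients have a history. For a single smooth prior satisfying hazard rate conditions, \citet{M92} showed that the divider's quote for the whole firm lies between her valuation and the median, and that the chooser has the better role. \citet{VW20} identified half the valuation as the maxmin price. Closest in method is the portfolio theorem of \citet{DW92}, revisited by \citet{CV09}, by which an ambiguity averse investor neither buys nor sells an asset over an interval of prices. We borrow from that line of work the idea of rejecting unfavorable bets by concavity. The converse principle that small favorable bets are accepted, used in Corollary \ref{cor:between}, goes back to \citet{A65}. In the shoot-out the odds depend on the stake, but this does no harm, since raising the stake can only worsen them.

Section \ref{sec:single} sets up the mechanism and records the inequality. Section \ref{sec:knight} introduces the band and states the main theorem (Section \ref{sec:price}), the comparison of roles (Section \ref{sec:interim}) and two extensions (Section \ref{sec:ext}). Section \ref{sec:conclusion} concludes. The proofs are in the appendix.

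\section{Hedging and Betting under a Single Prior}\label{sec:single}

Each of two partners owns half of a firm, and their private valuations of sole ownership lie in $X=[x_l,x_h]$. The divider has valuation $x$ and a concave, strictly increasing utility function $u\colon\R\to\R$. Such a function is continuous. She names a price $p\in\R$, and the chooser sells if and only if his own valuation is at most $2p$. The divider receives $x-p$ if he sells and $p$ if he buys.

Let her belief about his valuation be a distribution function (CDF) $G$ on $X$, extended by $0$ to the left of $X$ and by $1$ to the right. Her expected utility is
\[
\pi_G(p\mid x)=u(x-p)\,G(2p)+u(p)\,\bigl(1-G(2p)\bigr).
\]

\paragraph{Hedging}
At $p=x/2$ the two outcomes agree. This price yields $u(x/2)$ under every belief.

\paragraph{Betting}
At a general price the two outcomes are symmetric about $x/2$, and their mean under $G$ is $\frac x2+(x-2p)(G(2p)-\frac12)$. Concavity of $u$ therefore gives
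\begin{equation}\label{eq:J}
\pi_G(p\mid x)\;\le\;u\Bigl(\tfrac x2+(x-2p)\bigl(G(2p)-\tfrac12\bigr)\Bigr).
\end{equation}
So $p$ is no better than hedging if the product $(x-2p)(G(2p)-\frac12)$ is at most zero, and it is strictly worse if the product is negative.

\section{Prices and Payoffs under Knightian Uncertainty}\label{sec:knight}

Fix CDFs $G_0\le G_1$ on $X$. The \emph{distribution band} $\cG$ consists of all CDFs $G$ on $X$ with $G_0\le G\le G_1$. As in \citet{GS89}, the divider maximizes
\[
\pi(p\mid x)=\min_{G\in\cG}\pi_G(p\mid x).
\]
Write $\pi_i=\pi_{G_i}$ and $\Delta=u(x-p)-u(p)$. Since $\pi_G(p\mid x)=u(p)+G(2p)\Delta$ and $\Delta$ has the sign of $x-2p$,
\begin{equation}\label{eq:W}
\pi=\min\{\pi_0,\pi_1\}=
\begin{cases}
\pi_0&\text{if }2p\le x,\\
\pi_1&\text{if }2p\ge x.
\end{cases}
\end{equation}
The smallest median of $G_1$ and the largest median of $G_0$ are
\[
\mu^-=\inf\{t:G_1(t)\ge\tfrac12\},\qquad
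\mu^+=\sup\{t:G_0(t)\le\tfrac12\}.
\]
Both lie in $X$, and $G_0\le G_1$ implies $\mu^-\le\mu^+$.

\subsection{Optimal Price Announcement}\label{sec:price}

Put $P=[x_l/2,x_h/2]$. A function $f$ is \emph{strictly quasiconcave} on $P$ if $f(r)>\min\{f(p),f(q)\}$ whenever $r$ lies strictly between $p,q\in P$. Its \emph{peak} is the point of $P$ to the left of which it strictly increases and to the right of which it strictly decreases.

\begin{assumption}\label{ass}
The restrictions of $G_1$ to $X$ and of $G_0$ to $[x_l,x_h)$ are continuous. At the valuation $x$ in question, $\pi_0(\cdot\mid x)$ and $\pi_1(\cdot\mid x)$ are strictly quasiconcave on $P$.
\end{assumption}

These are the hypotheses of \citet[Section 3.1]{BR22} with every condition on derivatives and densities removed. In particular, both bounds may have an atom at $x_l$, and $G_0$ may have one at $x_h$. We denote the peak of $\pi_i(\cdot\mid x)$ by $m_i(x)$.

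Their uniform example shows the argument at work.

\begin{example}
Let $X=[0,1]$, $u=\id$ and $0\le\epsilon\le\frac12$. On $[0,1)$, let $G_0(t)=\max\{t-\epsilon,0\}$ and $G_1(t)=\min\{t+\epsilon,1\}$. Then $\mu^\pm=\frac12\pm\epsilon$, and \eqref{eq:J} is an equality. For $x<\mu^-$, a price beats hedging only if $x<2p<\mu^-$. The gain is then $(2p-x)(\mu^--2p)$, which is largest at $p=(x+\mu^-)/4$. For $x>\mu^+$ the best price is likewise $(x+\mu^+)/4$. For all other valuations no price beats hedging.
\end{example}

The general statement is Theorem 1 of \citet{BR22}.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, $\pi(\cdot\mid x)$ has exactly one maximizer $m(x)$ on $\R$. It lies in $P$ and equals
\[
m(x)=
\begin{cases}
m_1(x)&\text{if }x<\mu^-,\\
x/2&\text{if }\mu^-\le x\le\mu^+,\\
m_0(x)&\text{if }\mu^+<x.
\end{cases}
\]
\end{theorem}

Bauch and Riedel accompany the theorem with two corollaries, whose counterparts follow. Neither is used in its proof. The first says that a divider with smooth utility hedges only in the middle interval.

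\begin{cor}\label{cor:between}
Let Assumption \ref{ass} hold and let $u$ be differentiable. If $x<\mu^-$, then $x<2m(x)<\mu^-$. If $x>\mu^+$, then $\mu^+\le 2m(x)<x$, and $\mu^+<2m(x)$ provided that $G_0(x_l)\le\frac12$.\footnote{Corollary 1 of \citet{BR22} omits this proviso, but it cannot be dropped. Take $u=\id$ and $G_0(t)=G_1(t)=(3+t)/4$ on $X=[0,1]$. Then $\pi(p\mid x)=\frac x2+\frac14(x-2p)(1+2p)$ strictly decreases on $P$, so $2m(x)=0=\mu^+$ for all $x$.}
\end{cor}

The second describes how the price moves with the valuation.

\begin{cor}\label{cor:mono}
If Assumption \ref{ass} holds for all $x\in X$, then $m$ is continuous and nondecreasing on $X$. If moreover $u$ is differentiable, $m$ is strictly increasing on each interval of valuations below $\mu^-$ (above $\mu^+$) on which $G_1$ (respectively $G_0$) has a positive two-sided derivative at $2m(x)$.
\end{cor}

\subsection{Ex-Post and Interim Utility}\label{sec:interim}

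Suppose that both partners have the same $u$ and $\cG$, so that either would price according to $m$. A partner with valuation $x$ who faces valuation $z$ receives
\[
D(x,z)=\begin{cases}x-m(x)&\text{if }z\le 2m(x),\\ m(x)&\text{if }z>2m(x)\end{cases}
\]
as the divider, and $C(x,z)=\max\{x-m(z),m(z)\}$ as the chooser. Her interim worst-case utilities in the two roles are
\[
\Phi_D(x)=\pi(m(x)\mid x),\qquad
\Phi_C(x)=\inf_{G\in\cG}\E_G\bigl[u(C(x,z))\bigr],
\]
where the expectation is over $z$. Let $\delta_x$ be the CDF of the point mass at $x$. Corollary \ref{cor:between} allows us to rank the roles before taking any expectation.

\begin{theorem}\label{thm:roles}
Let Assumption \ref{ass} hold for all $x\in X$, let $u$ be differentiable and let $G_0(x_l)\le\frac12$. Then $D(x,z)\le C(x,z)$ for all $x,z\in X$, with equality if and only if $z=x\in[\mu^-,\mu^+]$. Moreover, $\Phi_D(x)=\Phi_C(x)=u(x/2)$ if $\delta_x\in\cG$, and $\Phi_D(x)<\Phi_C(x)$ otherwise.
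\end{theorem}

This contains Theorem 2 of \citet{BR22}, which is obtained there for $u=\id$ by finding the chooser's worst prior and differentiating $\Phi_D$ and $\Phi_C$. In their setting $G_0(x_l)=0$, the support of $G_0$ begins at a point $x^0$, and the support of $G_1$ ends at a point $x^1$. Thus $\delta_x\in\cG$ is exactly their condition $x^1\le x\le x^0$ for indifference.

\subsection{Irregular Bands and Unequal Shares}\label{sec:ext}

Assumption \ref{ass} enters only in the last step of the proof of Theorem \ref{thm:main}. The preceding steps establish the following for arbitrary CDFs $G_0\le G_1$. If $x<\mu^-$, then $\pi$ and $\pi_1$ have the same, possibly empty, set of maximizers. If $x>\mu^+$, the same is true of $\pi$ and $\pi_0$. In between, $x/2$ is a maximizer. Since $x$ is fixed throughout, the band may also depend on $x$.

Equal ownership is not essential to Theorem \ref{thm:main} either. A divider with share $\alpha\in(0,1)$ who quotes $t$ for the whole firm receives $x-(1-\alpha)t$ with probability $G(t)$, and $\alpha t$ otherwise. These outcomes differ by $x-t$ and have mean $\alpha x+(x-t)(G(t)-\alpha)$. The same proof thus applies with $t$ in place of $2p$, the sure amount $\alpha x$ in place of $x/2$, and $\alpha$-quantiles in place of medians.

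\section{Conclusion}\label{sec:conclusion}

A divider who departs from half her valuation places an even-money bet. The extreme medians of her band mark the valuations beyond which such a bet can be favorable under all of her priors. This fact alone produces the three regimes found by Bauch and Riedel, and regularity is needed only to single out one optimal price.

\appendix
\section{Proofs}

When $x$ is fixed we omit it from the payoff functions. We write $\bar u=u(x/2)$ for the common value of $\pi$, $\pi_0$ and $\pi_1$ at $p=x/2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Case $x<\mu^-$.} If $2p<x$, then $G_1(2p)<\frac12$, so $\pi(p)\le\pi_1(p)<\bar u$ by \eqref{eq:J}. At all other prices, including $x/2$, we have $\pi=\pi_1$ by \eqref{eq:W}. Hence $\pi$ and $\pi_1$ have the same maximizers.

\smallskip\noindent
\textbf{Case $x>\mu^+$.} If $2p>x$, then $G_0(2p)>\frac12$, so $\pi(p)\le\pi_0(p)<\bar u$. At all other prices $\pi=\pi_0$. Hence $\pi$ and $\pi_0$ have the same maximizers.

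\smallskip\noindent
\textbf{Case $\mu^-\le x\le\mu^+$.} If $2p<x$, then $G_0(2p)\le\frac12$. If $2p>x$, then $G_1(2p)\ge\frac12$. Either way \eqref{eq:J} gives $\pi(p)\le\bar u$. Hence $x/2$ maximizes $\pi$.

\smallskip\noindent
\textbf{Existence and uniqueness.} Outside $P$ the product in \eqref{eq:J} is negative, so $\pi<\bar u$ there. On $P$ the function
\begin{equation}\label{eq:C}
\pi(p)=u(p)+G_0(2p)\max\{\Delta,0\}+G_1(2p)\min\{\Delta,0\}
\end{equation}
is continuous, because $\max\{\Delta,0\}$ vanishes at $2p=x_h$, the only point where $G_0$ may jump. So $\pi$ has a maximizer, and all maximizers lie in $P$. There is only one, since at the midpoint of two of them both $\pi_0$ and $\pi_1$ would exceed $\max\pi$. Finally, a maximizer $q\in P$ of $\pi_i$ is its peak $m_i(x)$, since $\pi_i(r)>\min\{\pi_i(p),\pi_i(q)\}=\pi_i(p)$ whenever $r$ lies strictly between $p\in P$ and $q$.
\end{proof}

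\begin{proof}[Proof of Corollary \ref{cor:between}]
As $u$ is concave and strictly increasing on $\R$, we have $u'>0$. Let $p=m(x)$. If $x<\mu^-$, then \eqref{eq:W} and right-continuity of $G_1$ give
\[
\lim_{d\searrow0}\frac{\pi(x/2+d)-\bar u}{d}=u'(\tfrac x2)\bigl(1-2G_1(x)\bigr)>0.
\]
Thus $\pi_1(p)\ge\pi(p)>\bar u$, and \eqref{eq:J} forces $(x-2p)(G_1(2p)-\frac12)>0$. The previous proof showed $2p\ge x$. Hence $2p>x$ and $G_1(2p)<\frac12\le G_1(\mu^-)$, so $2p<\mu^-$.

If $x>\mu^+$, the left limit $G_0(x-)$ exceeds $\frac12$, and
\[
\lim_{d\searrow0}\frac{\pi(x/2-d)-\bar u}{d}=u'(\tfrac x2)\bigl(2G_0(x-)-1\bigr)>0.
\]
In the same way we obtain $2p<x$ and $G_0(2p)>\frac12$, so $2p\ge\mu^+$. If $G_0(x_l)\le\frac12$, continuity of $G_0$ on $[x_l,x_h)$ gives $G_0(\mu^+)\le\frac12$, so $2p\ne\mu^+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mono}]
The expression \eqref{eq:C} is jointly continuous in $(p,x)\in P\times X$, for the reason given there. If $x_n\to x$, every limit point of $m(x_n)$ therefore maximizes $\pi(\cdot\mid x)$ and equals $m(x)$. As $P$ is compact, $m$ is continuous.

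For monotonicity we use the increasing differences argument of \citet{T78}. For $p<q$, the difference $\pi_i(q\mid x)-\pi_i(p\mid x)$ equals
\[
G_i(2p)\bigl[u(x-q)-u(x-p)\bigr]+\bigl[G_i(2q)-G_i(2p)\bigr]u(x-q)
\]
up to terms free of $x$. It is nondecreasing in $x$ because $u$ is concave and increasing. Suppose that $x<y$ both lie below $\mu^-$ (take $i=1$) or both above $\mu^+$ (take $i=0$), and that $p=m(y)<m(x)=q$. Then the difference is positive at $x$ and negative at $y$, a contradiction. So $m$ is nondecreasing on each of the three intervals and, being continuous, on $X$.

Under the additional hypotheses, $p=m(x)$ satisfies the first-order condition
\[
2G_i'(2p)\bigl[u(x-p)-u(p)\bigr]-G_i(2p)u'(x-p)+\bigl(1-G_i(2p)\bigr)u'(p)=0.
\]
For fixed $p$ the left side strictly increases in $x$, so no two valuations in the interval share a price.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roles}]
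Let $p=m(x)$, abbreviate $C=C(x,z)$ and $D=D(x,z)$, and note that $C\ge x/2$. All bounds on $m$ below come from Theorem \ref{thm:main} and Corollary \ref{cor:between}.

\smallskip\noindent
\textbf{Case $x<\mu^-$.} Here $x<2p<\mu^-$. If $z\le2p$, then $D=x-p<x/2\le C$. If $z>2p$, then $2m(z)\ge\min\{z,\mu^-\}>2p$, so $D=p<m(z)\le C$.

\smallskip\noindent
\textbf{Case $x>\mu^+$.} Here $\mu^+<2p<x$. If $z>2p$, then $D=p<x/2\le C$. If $z\le2p$, then $m(z)<p$, because $2m(z)\le\mu^+$ or $2m(z)<z$. So $D=x-p<x-m(z)\le C$.

\smallskip\noindent
\textbf{Case $\mu^-\le x\le\mu^+$.} Here $D=x/2\le C$, with equality if and only if $2m(z)=x$. This means $z=x$, since $2m$ is the identity on $[\mu^-,\mu^+]$ and maps no other valuation into that interval.

\smallskip\noindent
\textbf{Interim utilities.} By Helly's selection theorem, every sequence of CDFs on the compact interval $X$ has a subsequence converging weakly to a CDF on $X$. The bounds $G_0\le G\le G_1$ pass to the limit at its continuity points, hence everywhere by right-continuity. Since $u(C(x,\cdot))$ is continuous by Corollary \ref{cor:mono}, the infimum defining $\Phi_C(x)$ is attained at some $G\in\cG$. Then
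\[
\Phi_D(x)\le\pi_G(p\mid x)=\E_G[u(D(x,z))]\le\E_G[u(C(x,z))]=\Phi_C(x),
\]
and the second inequality is strict unless $G=\delta_x$. This settles the case $\delta_x\notin\cG$. If $\delta_x\in\cG$, then $G_1(x)=1$ and $G_0$ vanishes to the left of $x$, so $\mu^-\le x\le\mu^+$. Therefore $\Phi_C(x)\le u(C(x,x))=u(x/2)=\Phi_D(x)$, and equality follows.
\end{proof}

\end{document}
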